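\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PK}{{\mathcal P}_n(K)}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title[Sharp $L^q$ Tur\'an inequalities]{The best constant in Tur\'an type oscillation inequalities on the boundary of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tur\'an and Er\H{o}d asked how small the derivative of a polynomial of degree $n$ can be if all its zeros lie in a compact convex domain $K$. In $L^q(\partial K)$ norm, Glazyrina and R\'ev\'esz obtained a lower bound of order $n$ for polygons, with a constant depending on $K$ and $q$.

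Let $d$ be the diameter and $w$ the width of $K$. For every convex domain, every $0<q\le\infty$ and all large $n$ we prove
$\|p'\|_q\ge \kappa\,\frac{w}{d^2+w^2}\,n\|p\|_q$,
where $\kappa=0.29897\ldots$ is explicit and is best possible for each $q$. If $w\le d/2$, then $d^2+w^2$ can be replaced by $d^2$. For $q=\infty$ these estimates hold for all $n$; the previous constant there was $0.0003$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Oscillation in the maximum norm}

Let $K\subset\CC$ be a \emph{convex domain}, that is, a compact convex set with nonempty interior. We write $\Gamma$ for its boundary, $d$ for its diameter and $w$ for its minimal width. Let $\PK$ consist of the polynomials of exact degree $n$ with all zeros in $K$. With $\|\cdot\|_q$ denoting the $L^q$ norm for arc length on $\Gamma$, the inverse Markov factor is
$$
M_{n,q}(K):=\inf_{p\in\PK}\frac{\|p'\|_q}{\|p\|_q}\qquad(0<q\le\infty).
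$$

In 1939 Tur\'an \cite{Tur} found that $M_{n,\infty}=n/2$ for the unit disk, whereas an interval gives order $\sqrt n$. Er\H{o}d \cite{Er} obtained order $n$ for ellipses and for some piecewise smooth domains. Levenberg and Poletsky \cite{LP} proved $M_{n,\infty}(K)\ge\sqrt n/(20d)$ for every convex set. The order for general domains was settled in \cite{Rev}.

\begin{othm}[Hal\'asz--R\'ev\'esz]\label{A}
Every convex domain satisfies $M_{n,\infty}(K)\ge0.0003\,wn/d^2$ for all $n$.
\end{othm}

R\'ev\'esz also showed that $w/d^2$ is the right geometric factor. The upper estimate was later improved by Komarov \cite{Kom} to $M_{n,\infty}(K)\le28\,wn/d^2$ for $n>d^2/w^2$.

\subsection{Oscillation in integral norms}

For $q<\infty$ it no longer suffices to look at a maximum point of $|p|$. Glazyrina and R\'ev\'esz reached order $n$ for several classes of domains \cite{GR1,GR2}, and order $n/\log n$ for all convex domains when $q\ge1$ \cite{GR3}. The upper bound $C_q\,wn/d^2$ for large $n$ is in \cite{GGR}. Our starting point is the main result of \cite{GR4}.

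\begin{othm}[Glazyrina--R\'ev\'esz]\label{B}
If $K$ is a convex polygon and $0<q<\infty$, then $M_{n,q}(K)\ge c(K,q)\,n$ for all large $n$, with some $c(K,q)>0$.
\end{othm}

Conjecture 1 of \cite{GR4} asserts the same for all convex domains. Conjecture 2 there asks for the bound $c\,wn/d^2$ for $n\ge n_0(q,w,d)$, with an absolute constant $c$. Our aim is the best value of the constant.

Let $G_0=1.01993\ldots$ be the positive root of
\begin{equation}\label{G0}
\coth G+\frac{G}{\sinh^2G}=2,\qquad\text{and put}\qquad\kappa:=\coth G_0-1=0.29897\ldots
\end{equation}

\begin{theorem}\label{main}
Let $K$ be a convex domain and $0<q\le\infty$. Then for $n\ge n_0(K,q)$
$$
M_{n,q}(K)\ge\kappa\,\frac{\min(w,d/2)}{d^2}\,n\qquad\text{and}\qquad M_{n,q}(K)\ge\frac15\,\frac{w}{d^2}\,n .
$$
For $q=\infty$ one can take $n_0=1$.
\end{theorem}

\begin{corollary}\label{cor}
For the same $K$, $q$ and $n$, with $|\Gamma|$ denoting the perimeter,
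$$
M_{n,q}(K)\ge\kappa\,\frac{w}{d^2+w^2}\,n\ge4\kappa\,\frac{w}{|\Gamma|^2}\,n .
$$
\end{corollary}

\begin{theorem}\label{sharp}
Let $T_\ve$ be the triangle with vertices $0$, $1$, $1+i\ve$. For every $0<q\le\infty$,
$$
\lim_{\ve\to0}\ \limsup_{n\to\infty}\frac{M_{n,q}(T_\ve)}{\ve n}=\kappa .
$$
\end{theorem}

For $T_\ve$ we have $w\sim\ve$, $d\to1$ and $|\Gamma|\to2$. So $\kappa$ cannot be increased in Theorem \ref{main} or in either bound of Corollary \ref{cor}, for any single $q$, even among polygons. Theorem \ref{main} also proves Conjecture 1 of \cite{GR4}. What remains open is stated in Section \ref{end}.

As in Er\H{o}d's work and in the tilted normal estimate of Hal\'asz and R\'ev\'esz, we compare $|p(\ze)|$ with values of $|p|$ elsewhere in $K$. Instead of Chebyshev's inequality on a segment, we use an explicit extremal measure on a circular arc. Three ideas come from \cite{GR4}: discarding the points where $|p|$ is small, observing that $|p'/p|$ is large on one side of a vertex, and charging the other side to that one. To do this with a sharp constant for all $q>0$, we add a local form of Boole's lemma \cite{Boole}, proved by subordination.

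\section{Technical preparations}

By homogeneity we assume $d=1$, and we take $p$ monic, with zeros $z_1,\dots,z_n$. Put
$$
\tau:=\max\{\kappa\min(w,1/2),\,w/5\},\qquad g(z):=\frac{p'(z)}{np(z)}=\frac1n\sum_j\frac1{z-z_j}.
$$
Thus $\tau\le\min(\kappa w,1/5)$, and we must prove $M_{n,q}(K)\ge\tau n$. Let $\VV$ be the set of vertices of $K$ with inner angle at most $2\pi/3$. It has at most six elements.

If $\ze$ lies on a supporting line of $K$ with outer unit normal $\nn$, then $\Re\frac{\nn}{\ze-z}\ge0$ for $z\in K\setminus\{\ze\}$. Chebyshev's inequality on a diameter gives $\|p\|_\infty\ge4^{-n}$. For $q<\infty$ we have the Nikolskii inequality $\|p\|_\infty^q\le2(q+1)n^2\|p\|_q^q$, see \cite[Lemma 1]{GR1}. Since $|\Gamma|\le\pi$, the set $\GG:=\{\ze\in\Gamma:|p(\ze)|\ge n^{-3/q}\|p\|_\infty\}$ satisfies
\begin{equation}\label{small}
\int_{\Gamma\setminus\GG}|p|^q\le\frac{2\pi(q+1)}{n}\,\|p\|_q^q .
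\end{equation}

\subsection{A potential vanishing on a circular arc}\label{pot}

Let $0<\alpha\le2\pi/3$ and $G\ge1$, and write
$$
s=\sin\alpha,\quad t=\tan\frac\alpha2,\quad\sigma=\sin^2\frac\alpha2,\quad k=\tanh G,\quad\ell=\frac kG,\quad\beta=\frac{\cos(\alpha/2)}{\cosh G}.
$$
The circle $S=\{i\cot\alpha+ie^{i\omega}/s:|\omega|\le\pi\}$ passes through $\pm1$. For $|\vt|\le\pi/2$ let $v_\vt$ be its point with $\sin(\omega/2)=\beta\sin\vt$. These points form an arc $E$, symmetric about the imaginary axis. With $\Delta:=1-(1-k^2)\sin^2\vt$ we have $\cos\omega=2(1-\sigma)\Delta-\cos\alpha>0$ on $E$, and
\begin{equation}\label{ident}
\Im v_\vt=\frac\Delta t,\qquad|1-v_\vt^2|=\frac\Delta\sigma,\qquad\Re(1-v_\vt^2)=\frac\Delta\sigma\cos\omega .
\end{equation}
Define
$$
d\nu=\bigl(\ell+(1-k^2)\cos2\vt\bigr)\frac{d\vt}{\pi t},\qquad
\Psi(v)=\Im v+\int\log\left|\frac{v-v_\vt}{1-v_\vt}\right|d\nu .
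$$
Since $\ell>1-k^2$, the measure $\nu$ is positive. Its mass is $m=\ell/t$. The mean values of $\Delta^{-1}$ and $\Delta^{-2}$ with respect to $d\vt/\pi$ are $1/k$ and $(1+k^2)/(2k^3)$, whence
$$
A:=t\int\frac{d\nu}{\Delta}=2-\frac{1+k^2-\ell}{k},\qquad
B:=t\int\frac{d\nu}{\Delta^2}=\frac2k-\frac{(1+k^2-\ell)(1+k^2)}{2k^3}.
$$
Finally, put
$$
\kappa_\alpha=\ell-\frac A2+(A-\ell)\sigma,\qquad
D=\max\Bigl\{0,\ \frac B4-\frac2\ell\Bigl(\kappa_\alpha-\frac{\sigma B}4\Bigr)^2\Bigr\}.
$$
For $G=G_0$, equation \eqref{G0} reads $1/G=(1-k^2)/(2k^2-k)$, and this gives $\ell-A/2=1/k-1=\kappa$.

\begin{lemma}\label{psi}
{\rm(i)} $\Psi$ vanishes on $E$ and at $\pm1$. It is nonnegative on the part of $S$ in the upper half-plane, and positive at real $X$ with $|X|>1$.

{\rm(ii)} At $-1$, the derivative of $\Psi$ is $s\kappa_\alpha$ in the negative real direction, and $s(1-A/2)$ in the upward direction along $S$.

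{\rm(iii)} If $\kappa_\alpha\ge\sigma B/4$, then $-\Psi(X)\ge\frac s2(\kappa_\alpha-\sigma D)(1-X^2)$ for $-1\le X\le1$.
\end{lemma}

\begin{proof}
The classical map $v=i\cot\alpha+\frac is\,\phi\,\frac{\beta\phi+1}{\phi+\beta}$ takes $|\phi|>1$ conformally onto $\CC\setminus E$. The function
$$
\Psi_0(v):=m\log|\phi|+\frac\beta s\,\Re\Bigl(\phi-\frac1\phi\Bigr)
$$
is harmonic off $E$, vanishes on $E$, and equals $\Im v+m\log|v|+O(1)$ at infinity. Its Riesz measure is the image of $\frac1{2\pi}\,d\bigl(m\eta+\frac{2\beta}s\sin\eta\bigr)$, where $\phi=e^{i\eta}$.

On the unit circle $\omega=2\arg(1+\beta\phi)$. Hence $\eta=\vt+\omega/2$ with $\sin(\omega/2)=\beta\sin\vt$, where $\vt$ now runs over a full period, and
$$
\sin\eta=\sin\vt\cos(\omega/2)+\tfrac\beta2\sin2\vt .
$$
Add the contributions of the two preimages $\vt$ and $\pi-\vt$. The terms that are functions of $\sin\vt$ cancel, and what remains is $\nu$, because $2\beta^2/s=(1-k^2)/t$. So $\Psi-\Psi_0$ is constant.

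The set $S\setminus E$ corresponds to $\Re\phi=-\beta(|\phi|^2+1)/2$. There, with $\lambda=\log|\phi|$,
$$
|\sin(\omega/2)|=\beta\cosh\lambda,\qquad\Psi_0=\frac1t\Bigl(\ell\lambda-\frac{\sinh2\lambda}{2\cosh^2G}\Bigr).
$$
The points $\pm1$ correspond to $\lambda=G$, and the part above the real axis to $\lambda<G$. The last expression is concave in $\lambda$ and vanishes at $0$ and $G$. Thus $\Psi=\Psi_0$, and $\Psi\ge0$ on that part of $S$. At $\lambda=G$ we have $d\Psi/d\lambda=(\ell-1-k^2)/t$, and the arc length element is $2k\,|d\lambda|/(ts)$. This gives the second derivative named in (ii).

Put $\varpi=1/(1-v_\vt^2)$. For real $X$ and $y=1-X^2$, symmetry gives
$$
\Psi(X)=\frac14\int\log\bigl(1-2y\,\Re\varpi+y^2|\varpi|^2\bigr)\,d\nu .
$$
By \eqref{ident}, $\Re\varpi>0$, $\int\Re\varpi\,d\nu=s\kappa_\alpha$ and $\int|\varpi|^2d\nu=s\sigma B/2$. The rest of (i) and (ii) follows.

For $0\le y\le1$ let $x=\frac{2ys}m(\kappa_\alpha-y\sigma B/4)\ge0$. By Jensen's inequality,
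$$
-\Psi(X)\ge-\frac m4\log(1-x)\ge\frac m4\Bigl(x+\frac{x^2}2\Bigr).
$$
Since $s/m=2\sigma/\ell$, this implies (iii).
\end{proof}

\subsection{The choice of the parameters}\label{par}

Fix the acute angle $\theta$ with $\sin\theta=0.65$, and put $y_1=\tan(\theta/2)=0.3693\ldots$. We need the conditions
\begin{equation}\label{cond}
\frac1{\cosh G}\le\cos\theta-t\sin\theta,\qquad
J:=\frac\ell t\log\frac{\sqrt{1+t^2}}{1-y_1t}\le y_1 .
\end{equation}
Consider the following three choices. In each row $D$ and $J$ are nondecreasing in $\alpha$, while $\cos\theta-t\sin\theta$ decreases. So the bounds need only be evaluated at the largest $\alpha$.
\begin{center}\small
\begin{tabular}{l|ccc}
&$s\le0.35$&$0.35<s\le1/2$&$\alpha=\pi/4$\\ \hline
$G$&$G_0$&$1.16$&$1.45$\\
$\ell\approx$&$0.75479$&$0.70779$&$0.61772$\\
$A\approx$&$0.91164$&$0.82306$&$0.67751$\\
$B\approx$&$1.13556$&$0.97450$&$0.74744$\\
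$D\le$&$0.054$&$0.010$&$0$\\
$1/\cosh G\le$&$0.639$&$0.571$&$0.445$\\
$\cos\theta-t\sin\theta\ge$&$0.642$&$0.585$&$0.490$\\
$J\le$&$0.356$&$0.367$&$0.366$\\
$\kappa_\alpha-\sigma D\ge$&$\kappa+0.1\sigma$&$0.2962+0.105\sigma$&$0.2877$
\end{tabular}
\end{center}
In all three cases \eqref{cond} holds, $\kappa_\alpha>\sigma B/4$, and $\alpha+\theta<\pi/2$. In the second case $\sigma>0.0316$, so $\kappa_\alpha-\sigma D>0.2995>\kappa$.

For our domain $K$ take $\alpha=\arcsin w$ if $w\le1/2$, take $\alpha=\pi/6$ if $1/2<w\le3/4$, and take $\alpha=\pi/4$ if $w>3/4$. Put $\tau^*:=s(\kappa_\alpha-\sigma D)$. For the last two ranges of $w$ the table gives $\tau^*>0.151$ and $\tau^*>0.203$, respectively. Hence always
\begin{equation}\label{star}
\sin\alpha\le w,\qquad\tau<\tau^*<0.21 .
\end{equation}

The acute angle between the real axis and a segment joining a point of $[-1,1]$ to a point of $E$ is at least $\pi/2-\alpha/2-\arcsin\beta$, by the inscribed angle theorem. The first condition in \eqref{cond} says that this is at least $\theta$. The second condition is used in the next lemma.

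\begin{lemma}\label{cap}
With the parameters just chosen, let $0<c\le1$ and $\sin\theta_c=c\sin\theta$, $0<\theta_c\le\theta$. Then
$$
\Psi(v)+\frac{1-c}{c}\,\Im v\ge0\qquad\text{whenever}\quad\Im v\ge0,\quad|v|^2+2\cot\theta_c\,\Im v\ge1 .
$$
\end{lemma}

\begin{proof}
Write $\Lambda=\cot\theta_c$ and $Y=\Im v$. By Lemma \ref{psi}(i) and the minimum principle, it is enough to treat the arc $|v|^2=1-2\Lambda Y$, $0\le Y\le y:=\tan(\theta_c/2)$. Put $\eta=\Im v_\vt\le1/t$, so that $|v_\vt|^2=1+2\eta\cot\alpha$. On this arc
\begin{align*}
\frac{|v-v_\vt|^2|v+\overline{v_\vt}|^2}{|1-v_\vt^2|^2}
={}&1-2s^2Y\Bigl(\Lambda+\cot\alpha-\frac{\Lambda\cot\alpha-1}\eta\Bigr)\\
&+s^2Y^2\Bigl(\frac{1+\Lambda^2}{\eta^2}+\frac{2(\Lambda+\cot\alpha)}\eta\Bigr).
\end{align*}
Since $\Lambda\cot\alpha>1$, this decreases in $\eta$. It is therefore smallest for $v_\vt=i/t$, and so
$$
\Psi(v)+\frac{1-c}cY\ge\frac Yc+\frac m2\log\bigl(1-2\sigma(\Lambda+1/t)Y\bigr).
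$$
The right side is concave in $Y$ and vanishes at $0$. At $Y=y$ it equals
$$
\frac{\sin\theta}2(1+y^2)+\frac\ell t\log\frac{1-yt}{\sqrt{1+t^2}} .
$$
This has derivative $y\sin\theta-\ell/(1-yt)<0$ on $(0,y_1]$, and its value at $y_1$ is $y_1-J\ge0$.
\end{proof}

\section{General convex domains}

In this section the parameters are those of Subsection \ref{par}, and $\rho:=1/(2\sin\theta)=10/13$. We prove the following estimate at a maximum point.

\begin{theorem}\label{max}
Let $\mu$ be a probability measure on $K$ and $u(\xi)=\int\log|\xi-z|\,d\mu(z)$. Suppose that $\ze\in\Gamma$, $u(\ze)>-\infty$, and $u\le u(\ze)$ on $K$. Let $\nn$ be an outer unit normal at $\ze$. Then either
$$
N:=\int\Re\frac{\nn}{\ze-z}\,d\mu(z)\ge\tau^*,
$$
or $\ze\in\VV$ and $K$ lies in a disk of radius $\rho$ with $\ze$ on its boundary.
\end{theorem}

We may take $\ze=0$ and $\nn=-i$. Then $K$ lies in the upper half-plane and $N=\int\Im z\,|z|^{-2}d\mu$.

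\subsection{An extremal disk}

By Jung's theorem $K$ lies in a disk of radius $1/\sqrt3<\rho$. Among the closed disks of radius $\rho$ containing $K$, choose one whose center $o$ is highest. It meets the real axis in a segment $[-a,b]\ni0$.

The center is not in the convex hull of the contact points, again by Jung's theorem. By extremality, $-i$ is therefore a nonnegative combination of $L-o$ and $R-o$, for contact points $L,R\in K$ (possibly equal) with $\Re L\le\Re o\le\Re R$. As $|L-R|\le1$, the arc from $L$ to $R$ through the lowest point of the disk has central angle at most $2\theta<\pi/2$. This arc contains $-a$ and $b$, because $\Im L,\Im R\ge0$. It follows that $\Im o>0$ and
\begin{equation}\label{contact}
\Re L\le-a,\qquad\Re R\ge b,\qquad c:=a+b\le1 .
\end{equation}
The inscribed angle theorem, applied at $-a$ and at $b$, also gives
\begin{equation}\label{low}
\Im L\le|\Re L|\tan\theta,\qquad\Im R\le\Re R\,\tan\theta .
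\end{equation}

Suppose that $ab>0$, and consider the M\"obius map
$$
v(z)=v_0-\frac{2ab}{cz},\qquad v_0=\frac{a-b}c .
$$
It preserves the upper half-plane and sends $-a,b,0$ to $1,-1,\infty$. The disk meets the real axis at the angle $\theta_c$, so $K\setminus\{0\}$ is mapped into the region of Lemma \ref{cap}. The points $\xi_\vt:=v^{-1}(v_\vt)$ lie on the circular arc $\gamma$ that joins $-a$ to $b$ above the real axis and meets the chord $[-a,b]$ at the angle $\alpha$.

\begin{lemma}\label{inside}
All the points $\xi_\vt$ belong to $K$.
\end{lemma}

\begin{proof}
Let $\xi=\xi_\vt$, so $-a\le\Re\xi\le b$. Since $v_0\in[-1,1]$, the segment $[0,\xi]$ makes an angle of at least $\theta$ with the real axis. By \eqref{contact} and \eqref{low}, $\xi$ lies on or above the broken line $L0R\subset K$. It remains to find a point of $K$ vertically above $\xi$, or equal to it.

Take $T\in K$ with $\Im T\ge w\ge\sin\alpha$. This point is higher than all of $\gamma$. By symmetry assume $\Re T\ge\Re\xi$. We show that $\xi$ is not above $[L,T]$.

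This is clear unless $[L,T]$ has an inclination $\chi\in(0,\pi/2)$. In that case $|T-L|\le1$ shows that the height of the line $LT$ over $-a$ is at least $\max(0,\sin\alpha-\sin\chi)$. If $\chi\ge\alpha$, the line lies above $\gamma$. If $\chi<\alpha$, the tangent to $\gamma$ with inclination $\chi$ has over $-a$ the height
$$
\frac{c\,\sin^2\frac{\alpha-\chi}2}{\sin\alpha\cos\chi}\le\frac{\sin\frac{\alpha-\chi}2}{\cos\alpha}\le2\cos\alpha\,\sin\frac{\alpha-\chi}2\le\sin\alpha-\sin\chi ,
$$
where we used $\alpha\le\pi/4$. So the line again lies above $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{max}}

Suppose first that $ab>0$. We have $(v(z)-v_\vt)/(v_0-v_\vt)=1-\xi_\vt/z$ and $1-v_0^2=4ab/c^2$. Lemma \ref{cap} and Lemma \ref{psi}(iii) give, for $z\in K\setminus\{0\}$,
$$
\frac{2ab}{c^2}\,\frac{\Im z}{|z|^2}+\int\log\Bigl|1-\frac{\xi_\vt}z\Bigr|\,d\nu\ \ge\ -\Psi(v_0)\ \ge\ \frac{2ab}{c^2}\,\tau^* .
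$$
Integrate with respect to $\mu$, which has no atom at $0$. The second term on the left becomes $\int(u(\xi_\vt)-u(0))\,d\nu$, and this is nonpositive by Lemma \ref{inside}. Thus $N\ge\tau^*$.

Now let $ab=0$. Then $0$ lies on the boundary of the disk, so
\begin{equation}\label{turan}
2\,\Re(o/z)\ge1\qquad(z\in K\setminus\{0\}).
\end{equation}
We may assume that $0\notin\VV$ and $N<\infty$. If $\Re o=0$, then \eqref{turan} gives $N\ge0.65$. Otherwise assume by symmetry that $\Re o>0$. Then $\arg z$ stays away from $\pi$ on $K$. Since the angle of $K$ at $0$ exceeds $2\pi/3$, a short segment from $0$ in the direction $\eta=e^{2\pi i/3}$ lies in $K$. Hence for small $\ve$
$$
f_\ve(z):=\frac2{\ve^2}\int_0^\ve\log\Bigl|1-\frac{r\eta}z\Bigr|\,dr\qquad\text{satisfies}\qquad\int f_\ve\,d\mu\le0 .
$$
We have $f_\ve(z)\ge-C/|z|$ with an absolute constant, and $f_\ve(z)\ge0$ if $\arg z\le\pi/6$. So $f_\ve(z)\ge-C'\,\Im z\,|z|^{-2}$ on $K$, with $C'$ independent of $\ve$.

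As $f_\ve(z)\to-\Re(\eta/z)$, Fatou's lemma yields $\int\Re(\eta/z)\,d\mu\ge0$. This means $\int\Re z\,|z|^{-2}d\mu\le\sqrt3N$. Integrating \eqref{turan} we obtain
$$
1\le2(\sqrt3\,\Re o+\Im o)N\le4\rho N,
$$
so $N\ge0.325>\tau^*$. \qed

\section{Vertices with angle at most $2\pi/3$}

For $q<\infty$ the points near $\VV$ need a separate argument. Write $D_r(V)$ for the closed disk of radius $r$ about $V$.

\begin{theorem}\label{vertex}
Let $0<q<\infty$ and $V\in\VV$. Let $\tau'>\tau$ be close enough to $\tau$, then let $r_0>0$ be small enough, and let $n$ be large. Suppose that $p\in\PK$ and that
$$
\mathcal B_V:=\{\ze\in\GG\cap D_{r_0}(V):|g(\ze)|<\tau'\}
$$
is nonempty. Then one of the two arcs into which $V$ divides $\Gamma\cap D_{4r_0}(V)$, say $\Gamma_2$, has $|g|>\tau'$ throughout, and
$$
\int_{\mathcal B_V}(\tau'^{\,q}-|g|^q)\,|p|^q\le\int_{\Gamma_2}(|g|^q-\tau'^{\,q})\,|p|^q .
$$
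\end{theorem}

We now use Subsection \ref{pot} with $G=G_0$ and with $\alpha$ equal to the angle of $K$ at $V$. Then
$$
\kappa<\kappa_\alpha<0.42<1-A/2 .
$$
Take $V=0$, with tangent cone $\mathcal C=\{0\le\arg z\le\alpha\}\supset K$. Let $\Gamma_1$ and $\Gamma_2$ be the two arcs, tangent to the rays $\arg z=0$ and $\arg z=\alpha$, respectively.

If $\alpha\le\pi/2$, then $w\le s$. Otherwise $\kappa s>1/5$. So $\tau\le\kappa s$ in both cases, and we can assume
\begin{equation}\label{tp}
\tau'\le\min(0.3s,\,0.201),\qquad(1+\delta)\tau'\le(1-\delta)(\kappa_\alpha s-2\delta)
\end{equation}
with some $0<\delta<10^{-3}$. Fix $r_1$ with $(2r_1)^\delta<1/8$. Below, $o(1)$ refers to $r_0\to0$ and is uniform in $n$ and $p$.

\subsection{The logarithmic derivative is large on one side}

Call a zero \emph{far} if $|z_j|>r_1$. If at least $\delta n$ zeros are not far, then $|p|\le8^{-n}\le2^{-n}\|p\|_\infty$ on $K\cap D_{r_1}(0)$, and $\mathcal B_V$ is empty for large $n$. So at least $(1-\delta)n$ zeros are far. With $\varphi_j=\arg z_j$ put
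$$
N_1=\frac1n\sum_{\rm far}\frac{\sin\varphi_j}{|z_j|},\qquad N_2=\frac1n\sum_{\rm far}\frac{\sin(\alpha-\varphi_j)}{|z_j|}.
$$
Since $\sin\varphi+\sin(\alpha-\varphi)\ge s$ on $[0,\alpha]$, we have $N_1+N_2\ge(1-\delta)s$. Taking normal components and dropping the other zeros gives $|g|\ge N_i-o(1)$ on $\Gamma_i$.

By symmetry assume that $\mathcal B_V$ meets $\Gamma_1$. Then $N_2\ge(0.7-\delta)s-o(1)$. With $\gamma_0=0.698$ we get, for small $r_0$,
\begin{equation}\label{good}
|g|\ge\gamma_0s>e^{0.84}\tau'\quad\text{on }\Gamma_2 .
\end{equation}
In particular $\mathcal B_V\subset\Gamma_1$. The same argument on the supporting line through $0$ and $e^{i\alpha}$ gives
\begin{equation}\label{back}
-\Im\bigl(e^{i\alpha}g(-re^{i\alpha})\bigr)\ge\gamma_0s\qquad(0<r\le4r_0).
\end{equation}

\subsection{Comparison of the two sides}

Put
$$
\KK(y):=\frac{1+\cos\alpha}{\cosh y+\cos\alpha},\qquad
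\KK(\xi,\ze):=\begin{cases}\KK(\log|\xi/\ze|)&\text{if }1/4\le|\xi/\ze|\le4,\\0&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{compare}
There is a constant $C$ with $C\tau'<0.263$ such that, for small $r_0$,
$$
|p(\ze)|^q\le\frac C{|\ze|}\int_{\Gamma_2}|p(\xi)|^q\,\KK(\xi,\ze)\,|d\xi|\qquad(\ze\in\mathcal B_V).
$$
\end{lemma}

\begin{proof}
{\bf1.} The map $v=(1+z)/(1-z)$ takes $\mathcal C$ onto the part of the upper half-plane outside $S$. It takes $\xi_y=e^{y+i\alpha}$ to $v_\vt$, where by \eqref{ident}
$$
\sinh^2(y/2)=\sigma(1/\Delta-1).
$$
In particular $|y|<\log4$ on the preimage of $E$. In the variable $y$, the probability measure $\nu/m$ has the even density
$$
f(y)=\frac{(1+j\cos2\vt)\,\Delta^{3/2}\cosh(y/2)\cosh G_0}{2\pi\sqrt\sigma\,\cos\vt},\qquad j=\frac{1-k^2}\ell=0.5396\ldots
$$
Consider
$$
\Theta(z):=\frac12\Psi\Bigl(\frac{1+z}{1-z}\Bigr)=\frac{\Im z}{|z-1|^2}+\frac m2\int\log\Bigl|\frac{z-\xi_y}{z-1}\Bigr|f(y)\,dy .
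$$
By Lemma \ref{psi}(i) and the minimum principle, $\Theta\ge0$ on $\mathcal C$ and $\Theta>0$ on $(0,\infty)$. By Lemma \ref{psi}(ii), $\Theta(z)\ge\kappa_\alpha s/|z|-O(|z|^{-2})$ in $\mathcal C$ as $z\to\infty$.

{\bf2.} We make these inequalities stable. Multiply the first term of $\Theta$ by $1+\delta$. The new function is positive on $\mathcal C\setminus\{0\}$. Next replace $f$ by $(1+\delta'1_{y>0})f$, and write $m$ times this density as $m_1f_1$ with $\int f_1=1$. The added term is $\delta'$ times a function that is positive near $0$, bounded below, and $O(1/|z|)$ at infinity. So for small $\delta'>0$ the resulting function $\Theta_1$ is positive on all of $\mathcal C$, and $\Theta_1(z)\ge(\kappa_\alpha s-\delta)/|z|-O(|z|^{-2})$ there.

Let $\ze\in\mathcal B_V$ and $r=|\ze|$, let $\nn$ be an outer normal at $\ze$, and let $\xi_y'\in\Gamma_2$ have modulus $re^y$. Put
$$
\Theta_\ze(z):=(1+\delta)\,\Re\frac\nn{\ze-z}+\frac{m_1}{2r}\int\log\Bigl|\frac{z-\xi_y'}{z-\ze}\Bigr|f_1(y)\,dy .
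$$
As $r\to0$, we have $\ze/r\to1$, $\nn\to-i$, and $\xi_y'/r\to\xi_y$ uniformly. The integrals $\int\log|z-\xi_y'/r|f_1\,dy$ converge uniformly in $z$, because $f_1\in L^{3/2}$ and $|z-\xi_y'/r|\ge\bigl||z|-e^y\bigr|$.

Thus $r\Theta_\ze(rz)\to\Theta_1(z)$ locally uniformly for $z\ne1$, and the expansions at infinity converge as well. For $z$ near $1$ with $rz\in K$, the first term is nonnegative and the second is large and positive. Consequently, for small $r_0$,
$$
\Theta_\ze\ge0\ \text{ on }K,\qquad\Theta_\ze(z)\ge\kappa_\alpha s-2\delta\quad(z\in K,\ |z|>r_1).
$$
Average this over the zeros of $p$. Since $|g(\ze)|<\tau'$, \eqref{tp} gives
$$
\log|p(\ze)|\le\int\log|p(\xi_y')|\,f_1(y)\,dy .
$$

{\bf3.} By Jensen's inequality it follows that
$$
|p(\ze)|^q\le C\int_{f_1>0}|p(\xi_y')|^q\KK(y)e^y\,dy,\qquad
\log C:=\int f_1\log\frac{f_1e^{-y}}{\KK}\,dy .
$$
As $e^y\,dy\le|d\xi|/r$, it only remains to estimate $C$. By continuity in $\delta'$ we may replace $f_1$ by $f$. The factor $e^{-y}$ then contributes nothing, since $f$ is even.

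We have $\Delta\cosh^2(y/2)\le1$. Also $\Delta/\KK=\Delta+t^2(1-\Delta)\le Q$, where $Q=1$ for $\alpha\le\pi/2$ and $Q=1.815$ for $\pi/2<\alpha\le2\pi/3$. With respect to $(1+j\cos2\vt)\,d\vt/\pi$, the mean of $-\log\cos\vt$ is $\log2-j/2$, and the mean of $\log(1+j\cos2\vt)$ is at most $\log(1+j^2/2)$. Therefore
$$
C\le\frac{(1+j^2/2)\,e^{-j/2}\cosh G_0}{\pi}\,\frac Q{\sqrt\sigma}<\frac{0.437\,Q}{\sqrt\sigma}.
$$
By \eqref{tp}, $Q\tau'/\sqrt\sigma\le0.6$ in both ranges of $\alpha$.
\end{proof}

\subsection{The logarithmic derivative is seldom small}

\begin{lemma}\label{boole}
For small $r_0$ and all $\xi\in\Gamma_2\setminus\{0\}$,
$$
\int_{\mathcal B_V}\log\frac{\tau'}{|g(\ze)|}\,\KK(\xi,\ze)\,\frac{|d\ze|}{|\ze|}\le3.13\,\tau' .
$$
\end{lemma}

\begin{proof}
Continue $\Gamma_1$ to the left by the negative real axis, and to the right along a supporting line of $K$. We get the graph of a convex function with slopes in $[0,\tan\ve]$, where $\ve=o(1)$. Let $\Omega$ be the domain below it. Each point of $\Omega$ is separated from $K$ by a line with such a slope. Hence $g$ maps $\Omega$ into the sector $-\ve<\arg v<\pi$.

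Let $U_\ve$ be the Poisson integral, in this sector, of the boundary values $\log^+(\tau'/|v|)$. By subharmonicity it majorizes $\log^+(\tau'/|v|)$ inside the sector. Take $z_0=-|\xi|e^{i\alpha}\in\Omega$, and let $\omega_{z_0}$ be harmonic measure in $\Omega$. As $U_\ve\circ g$ is positive and harmonic,
\begin{equation}\label{sub}
\int_{\partial\Omega}\log^+\frac{\tau'}{|g|}\,d\omega_{z_0}\le U_\ve(g(z_0))=U_0(g(z_0))+o(1).
\end{equation}
For the last step, $\Im g(z_0)\ge0$, and $|g(z_0)|\ge\gamma_0s$ by \eqref{back}. A power map shows that $U_\ve\to U_0$ uniformly on the set of such values.

More precisely, \eqref{back} places $\arg(g(z_0)+\gamma_0)$ in $[\pi-\alpha,\pi]$. So for $|x|\le\tau'$ we can write $x-g(z_0)=x+\gamma_0+re^{-i\varphi}$ with $r\ge0$ and $0\le\varphi\le\alpha$. This gives
$$
\Im\frac1{x-g(z_0)}\le\frac{\tan(\varphi/2)}{2(\gamma_0+x)}\le\frac t{2(\gamma_0+x)},
$$
and therefore
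$$
U_0(g(z_0))\le\frac t{2\pi}\int_{-\tau'}^{\tau'}\log\frac{\tau'}{|x|}\,\frac{dx}{\gamma_0+x}
\le\frac t{2\pi}\,\frac{2\tau'\gamma_0}{\gamma_0^2-\tau'^{\,2}}\le\frac t{2\pi}\cdot3.125\,\tau' .
$$

At almost every $\ze\in\Gamma_1$, the half-plane below the tangent lies in $\Omega$. Comparing Green functions, we see that the density of $\omega_{z_0}$ at $\ze$ is at least the Poisson kernel of this half-plane. For $1/4\le|\xi/\ze|\le4$ that kernel equals $(1+o(1))\,t\,\KK(\xi,\ze)/(2\pi|\ze|)$. Inserting both estimates in \eqref{sub} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{vertex}}

For all $x>0$ we have $x^q-1\ge q\log x$. Use this, then Lemmas \ref{compare} and \ref{boole} with $0.263\cdot3.13<0.84$, and finally \eqref{good}:
\begin{align*}
\int_{\mathcal B_V}(\tau'^{\,q}-|g|^q)|p|^q
&\le q\tau'^{\,q}\int_{\mathcal B_V}|p|^q\log\frac{\tau'}{|g|}
\le0.84\,q\tau'^{\,q}\int_{\Gamma_2}|p|^q\\
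&\le q\tau'^{\,q}\int_{\Gamma_2}|p|^q\log\frac{|g|}{\tau'}
\le\int_{\Gamma_2}(|g|^q-\tau'^{\,q})|p|^q .\qquad\qed
\end{align*}

\section{Proof of Theorem \ref{main}}

Let first $q=\infty$. Apply Theorem \ref{max} to the normalized counting measure of the zeros, at a maximum point $\ze$ of $|p|$. In the first alternative $|g(\ze)|\ge\tau^*>\tau$. In the second, averaging \eqref{turan} over the zeros gives Tur\'an's bound $|g(\ze)|\ge1/(2\rho)=0.65$. This settles all $n\ge1$.

Now let $q<\infty$. Choose $\tau'\in(\tau,\tau^*)$ and $r_0$ so that Theorem \ref{vertex} applies at every $V\in\VV$ and the disks $D_{4r_0}(V)$ are disjoint. We claim that for large $n$ and all $p\in\PK$
\begin{equation}\label{away}
|g|\ge\tau'\quad\text{on}\quad\GG\setminus\bigcup_{V\in\VV}D_{r_0}(V).
\end{equation}

Suppose that this fails along a sequence of degrees, for polynomials $p_n$ and points $\ze_n$ with outer normals $\nn_n$. Pass to a subsequence such that $\ze_n\to\ze\notin\VV$, $\nn_n\to\nn$, and the normalized counting measures of the zeros converge weakly to some $\mu$. Let $u$ be the potential of $\mu$, and $u_n=\frac1n\log|p_n|$. By the principle of descent \cite[Theorem I.6.8]{ST} and the definition of $\GG$,
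$$
u(\ze)\ge\limsup u_n(\ze_n)=\limsup\max_Ku_n\ge-\log4 .
$$
The area means of $u_n$ over any disk converge to that of $u$. Hence $u\le u(\ze)$ in the interior of $K$. This extends to $\Gamma$, since a connected set is non-thin at its boundary points \cite[Theorem 3.8.3]{Ran}.

The functions $\Re\frac{\nn_n}{\ze_n-z}$ are nonnegative on $K$ and converge locally uniformly off $\ze$, where $\mu$ has no atom. So $\int\Re\frac\nn{\ze-z}\,d\mu\le\tau'<\tau^*$. This contradicts Theorem \ref{max}, and \eqref{away} is proved.

By \eqref{away}, the function $(|g|^q-\tau'^{\,q})|p|^q$ can be negative only on $\Gamma\setminus\GG$ and on the sets $\mathcal B_V$. Theorem \ref{vertex} compensates the contribution of each $\mathcal B_V$ on pairwise disjoint arcs. With \eqref{small} we obtain
$$
\frac{\|p'\|_q^q}{n^q}\ge\tau'^{\,q}\Bigl(1-\frac{2\pi(q+1)}n\Bigr)\|p\|_q^q\ge\tau^q\|p\|_q^q
$$
for large $n$. \qed

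\begin{proof}[Proof of Corollary \ref{cor}]
Clearly $wd^2/(d^2+w^2)\le\min(w,d/2)$. Next, take a diameter of $K$ and the points of $K$ farthest from its line on the two sides, at distances $h_1$ and $h_2$. Then $h_1+h_2\ge w$. The perimeter of the quadrilateral they span gives
$$
|\Gamma|\ge\sqrt{d^2+4h_1^2}+\sqrt{d^2+4h_2^2}\ge2\sqrt{d^2+w^2}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The lower bound is contained in Theorem \ref{main}. For the upper bound we put most zeros at the two ends of the base. A small proportion goes on the hypotenuse, distributed by the semicircle law, which is the equilibrium distribution in a quadratic field \cite{ST}.

By \eqref{G0}, the number $r_*=1/\sinh G_0$ satisfies
$$
\int_0^1\sqrt{r_*^2+y^2}\,dy=1,\qquad\sqrt{1+r_*^2}-1=\kappa .
$$
Fix $r>r_*$, let $d\lambda=\frac1\pi\sqrt{r^2-x^2}\,dx$ on $[-r,r]$, and put
$$
W(Z)=-\frac12\Re Z^2+\int\log|Z-i-x|\,d\lambda(x).
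$$
The Cauchy transform of $\lambda$ is $Z-\sqrt{Z^2-r^2}$, with the root asymptotic to $Z$ at infinity. Hence $2\,\partial W/\partial Z=-i-\sqrt{(Z-i)^2-r^2}$.

So on the real axis $W$ has a strict maximum at $0$. On the line $\Im Z=1$ its maximum is $W(i)$. Moreover,
$$
W(0)-W(i)=\int_0^1\sqrt{r^2+y^2}\,dy-1>0,\qquad|\nabla W(0)|=\sqrt{1+r^2}-1 .
$$
Since $W\to-\infty$ at the ends of the strip $0\le\Im Z\le1$, the maximum principle shows that $0$ is its only maximum point in the strip.

Fix $0<a<1$, and put $h=a\ve$ and $H=h^2/(a(1-a))$. Define
$$
u(z)=a\log|z|+(1-a)\log|z-1|+H\int\log|z-(a+hx)(1+i\ve)|\,d\lambda(x).
$$
For small $\ve$ this is the potential of a measure $\mu$ on $T_\ve$, of mass at least $1$. Let $u_0$ be the sum of the first two terms. On $[0,1]$ it has its only maximum at $a$, with second derivative $-1/(a(1-a))$. Thus
$$
u_0(z)-u_0(a)\le-c(\Re z-a)^2+Ch^2\quad\text{on }T_\ve,
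$$
with $c,C>0$ independent of small $\ve$.

Substitute $z=a+hZ$. The triangle then tends to the strip, and $(u(z)-u(a))/H$ tends to $W(Z)-W(0)$ locally uniformly. On the triangle this function is at most $C-c(\Re Z)^2+C\log(2+|Z|)$, with new constants. Therefore all maximum points of $u$ on $T_\ve$ have $Z\to0$ as $\ve\to0$. They lie off the support of $\mu$, and at each of them
\begin{equation}\label{grad}
|\nabla u|=(1+o(1))\,\frac\ve{1-a}\bigl(\sqrt{1+r^2}-1\bigr).
\end{equation}

Now fix $\ve$, normalize $\mu$ to mass $1$, which does not increase $|\nabla u|$, and let $M=\max_{T_\ve}u$. Take monic polynomials $p_n$ of degree $n$, with zeros in the support of $\mu$, whose normalized counting measures converge to $\mu$. Let $U$ be a small neighborhood of the set of maximum points. On $U$ we have $\frac1n\log|p_n|\to u$ and $|p_n'/(np_n)|\to|\nabla u|$ uniformly.

By the principle of descent there is $\eta>0$ such that $|p_n|\le e^{n(M-2\eta)}$ on a fixed neighborhood of $\partial T_\ve\setminus U$, for large $n$. Cauchy's estimate gives $|p_n'|=O(e^{n(M-2\eta)})$ on $\partial T_\ve\setminus U$. On the other hand $\|p_n\|_q\ge e^{n(M-\eta)}$ for large $n$. Consequently
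$$
\limsup_{n\to\infty}\frac{\|p_n'\|_q}{n\|p_n\|_q}\le\sup_U|\nabla u| .
$$
Shrink $U$ and use \eqref{grad}. Letting $\ve\to0$, and then $a\to0$ and $r\to r_*$, completes the proof. \qed

\section{Concluding remarks}\label{end}

Corollary \ref{cor} has the best constant in the class of all convex domains. In the normalization $w/d^2$ of Theorem \ref{A}, we have found the best constant among domains with $w\le d/2$. Without this restriction we have shown only that it lies in $[1/5,\kappa]$. The loss occurs in \eqref{cond}: for wide domains the arc $E$ has to be shortened to keep its preimage inside $K$. We expect that this loss is an artifact of the proof.

\begin{conjecture}
For every convex domain $K$ and every $0<q\le\infty$ we have $M_{n,q}(K)\ge\kappa\,wn/d^2$ for all large $n$.
\end{conjecture}

Theorem \ref{main} gives the inequality in Conjecture 2 of \cite{GR4} with $c=1/5$ for all $q>0$, and Theorem \ref{sharp} shows that this inequality fails for every $c>\kappa$. However, for $q<\infty$ our $n_0$ comes from a compactness argument and depends on the shape of $K$. We have not proved that it can be chosen to depend on $q$, $w$ and $d$ only.

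\end{document}
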